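\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cspn}{\overline{span}}
\DeclareMathOperator{\supp}{supp}
\newcommand*{\dd}{\,\mathrm{d}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\si}{{\mathrm{si}}}
\newcommand*{\ii}{{\mathrm{i}}}
\newcommand*{\red}{{\mathrm{r}}}
\newcommand*{\id}{{\mathrm{id}}}
\newcommand*{\CONT}{\mathcal{C}}
\newcommand*{\Mult}{\mathcal{M}}
\newcommand*{\B}{{\mathcal{B}}}
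\newcommand*{\N}{{\mathcal{N}}}
\newcommand*{\W}{\mathcal{W}}
\newcommand*{\U}{\mathcal{U}}
\newcommand*{\FA}{\mathrm{A}(G)}
\newcommand*{\FAc}{\mathrm{A}_c(G)}
\newcommand*{\FS}{\mathrm{B}(G)}
\newcommand*{\dual}{\widehat{\delta}}
\newcommand*{\Nset}{\mathbb{N}}
\newcommand*{\Zset}{\mathbb{Z}}

\begin{document}

\title[Automatic continuity of spectral decompositions]
{Automatic continuity of spectral decompositions of coactions on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Fell bundles over a locally compact group that give rise to a given coaction. For Abelian groups, Buss and Meyer did this using Exel's condition of relative continuity. We show that measurability can take the place of this condition, and that for separable subspaces an algebraic invariance property suffices. Our classification holds for all locally compact groups and covers full, reduced and exotic cross-sectional algebras.

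We deduce that a coaction of a second countable group on a separable $C^*$-algebra has no continuous spectral decomposition, exactly one, or at least continuum many, and we characterize the case of uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group with unit $e$, and let $\delta$ be a coaction of $G$ on a $C^*$-algebra $A$. For Abelian $G$, this is the same as an action of the dual group $\widehat G$. The spectral subspaces of the multiplier algebra are
\[
\Mult_t(A)\defeq\{m\in\Mult(A)\mid \delta(m)=m\otimes t\},\qquad t\in G.
\]
When $G$ is discrete, the spaces $A\cap\Mult_t(A)$ form a Fell bundle, and $A$ is a completion of its algebra of sections \cite{Ng,Quigg}. For general $G$, a \emph{continuous spectral decomposition} of $A$ is a Fell bundle $\B$ over $G$ together with an equivariant identification of $A$ with a completion of $\CONT_c(\B)$ between $C^*(\B)$ and $C^*_\red(\B)$. Buss and Meyer \cite{BM} ask two questions about these:
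\begin{enumerate}[(I)]
\item When does a continuous spectral decomposition exist?
\item How many does a given algebra have?
\end{enumerate}

The answers for Abelian groups use the spaces $A_\ii$ and $A_\si$ of integrable and square-integrable elements and the Fourier coefficients $\hat a(t)\in\Mult_t(A)$ of $a\in A_\ii$. We recall these notions in \S\ref{sec:prelim}. Our $G$ is the group called $\widehat G$ in \cite{BM}.

\begin{thm}[{\cite[Theorem 11.14]{Exel}, \cite{BM}}]
\label{thm:old}
Let $G$ be Abelian.
\begin{enumerate}[(i)]
\item $A$ has a continuous spectral decomposition if and only if $A_\ii$ contains a subspace $\W=\W^*$, dense in $A$, such that for all $a,b\in\W$ the functions
\begin{equation}
\label{eq:products}
G\to\Mult_g(A),\qquad t\mapsto \hat a(gt)\,\hat b(t)^*,
\end{equation}
with $g\in G$ are uniformly equicontinuous in norm.
\item The category of Fell bundles over $G$ is equivalent to the category of coactions equipped with a dense, complete, relatively continuous subspace of square-integrable elements.
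\end{enumerate}
\end{thm}

The condition in (i) is Exel's relative continuity, and (ii) uses its counterpart for square-integrable elements. Exel asked whether it can be omitted, and Meyer \cite{Meyer} showed that it cannot.

We prove that the continuity in this condition is nevertheless automatic. For any locally compact group, a continuous spectral decomposition exists as soon as each function \eqref{eq:products} is \emph{measurable}; it is enough that each has \emph{separable range} (Corollary~\ref{cor:existence}). Our main result, Theorem~\ref{thm:main}, is the corresponding classification. Continuous spectral decompositions correspond bijectively to the dense, complete subspaces $\N\subseteq A_\si$ that are essential as modules and for which \eqref{eq:products} is measurable when $a,b\in\N^*\N$. If $\N$ is separable, the measurability condition may be replaced by
\[
\N\cdot\hat a(t)\subseteq\N\qquad\text{for all $a\in\N^*\N$, $t\in G$.}
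\]
The correspondence is an equivalence of categories, and it contains Theorem~\ref{thm:old}(ii). The group need not be amenable, unimodular or second countable, and the coaction need not be maximal or normal.

Automatic continuity also leads to a numerical answer to (II). Let $A$ be separable and $G$ second countable. Then the number of continuous spectral decompositions is $0$, $1$, or at least $2^{\aleph_0}$. It is $1$ if and only if $A_\ii$ is dense and $\Mult_e(A)$ has a separable closed ideal $C$ with $CA=A$ (Theorem~\ref{thm:count}). For Abelian groups, uniqueness was known when $\widehat G$ acts properly on the primitive ideal space \cite{Meyer,BM}. Example~\ref{exa:nonproper} shows that this is not necessary. As far as we know, the automatic continuity theorem and the counting theorem are new even for $G=\mathbb T$, that is, for a single automorphism.

The closest earlier work on non-Abelian groups is due to Buss. Building on \cite{BM2}, he proved that dual coactions are integrable \cite{Buss1}, and he extended relative continuity to quantum groups \cite{Buss2}. His theory uses a stronger form of completeness, which \cite[Proposition 6.10]{Buss2} shows to be automatic for coactions of amenable groups. Both papers grew out of the dissertation \cite{BussThesis}. As we recall it, the dissertation also relates relatively continuous subspaces to Fell bundles over non-Abelian groups, under extra hypotheses of this kind. We have not been able to consult it, and we claim no priority for the non-Abelian form of Theorem~\ref{thm:old}(ii) by itself. We prove that form in full because we need it without extra hypotheses; Proposition~\ref{pro:from_bundle}(ii) is what removes them.

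Our construction of the bundle follows \cite{Exel,BM}, and the averaging argument in \S\ref{sec:auto} is modelled on Landstad's \cite{Landstad}. An earlier result in the spirit of automatic continuity is that of Exel and Laca \cite{ExelLaca}, who attach continuous Fell bundles to measurable twisted actions. Lemma~\ref{lem:Brown} is a relative version of an idea of Brown \cite{Brown}.

\section{Preliminaries}
\label{sec:prelim}

We fix a left Haar measure on $G$, with $\int f(st)\dd s=\Delta(t)^{-1}\int f(s)\dd s$. Integrals of multipliers are taken in the strict topology, and integrals of operators on Hilbert modules in the strong topology. We identify $\Mult(A)$ with the algebra of adjointable operators on $A$. A $C^*$-subalgebra $C\subseteq\Mult(A)$ is \emph{nondegenerate} if $CA=A$.

\subsection{Coactions}

See \cite[Appendix A]{EKQR} and \cite{Eymard} for the facts in this subsection. A \emph{coaction} is an injective, nondegenerate, coassociative $^*$-homomorphism $\delta\colon A\to\Mult(A\otimes C^*(G))$ with
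\begin{equation}
\label{eq:nondeg}
\cspn\delta(A)(1\otimes C^*(G))=A\otimes C^*(G).
\end{equation}
Let $\FS=C^*(G)^*$ be the Fourier--Stieltjes algebra, $\FA$ the Fourier algebra, and $\FAc\defeq\FA\cap\CONT_c(G)$. Translations act continuously on $\FA$. The space $\FAc$ is an ideal in $\FS$ and is invariant under translations and complex conjugation. It is dense in $\FA$, and dense in $\CONT_c(G)$ for the inductive limit topology. It contains functions that equal $1$ on any given compact set.

For $u\in\FS$, put $\delta_u\defeq(\id\otimes u)\circ\delta$. This map on $\Mult(A)$ preserves $A$ and is strictly continuous on bounded sets, and $\delta_u\delta_v=\delta_{uv}$. Slicing \eqref{eq:nondeg} shows that the elements $\delta_u(a)$ with $u\in\FAc$, $a\in A$ span a dense subspace of $A$. A multiplier $m$ lies in $\Mult_t(A)$ if and only if $\delta_u(m)=u(t)m$ for all $u\in\FS$. In particular, the unit ball of $\Mult_t(A)$ is strictly closed. A $^*$-homomorphism, possibly degenerate, is \emph{equivariant} if it intertwines the maps $\delta_u$ for all $u\in\FS$.

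Let $\lambda$ be the left regular representation. On the Hilbert $A$-module $L^2(G,A)$ we have the representation $\pi\defeq(\id\otimes\lambda)\circ\delta$, the multiplication operators $M_\phi$ for $\phi\in\CONT_b(G)$, and the operators
\[
(V_t\zeta)(s)\defeq\zeta(st),\qquad \rho_t\defeq\Delta(t)^{1/2}V_t .
\]
The $\rho_t$ are unitary and commute with $\pi(A)$. The \emph{crossed product} is the $C^*$-algebra
\[
D\defeq\cspn\pi(A)M_{\CONT_0(G)}=\cspn M_{\CONT_0(G)}\pi(A).
\]
We write $\dual_t(T)\defeq\rho_tT\rho_t^*$ for any operator $T$ on $L^2(G,A)$. This restricts to a continuous action of $G$ on $D$.

The coaction is \emph{normal} if $\pi$ is injective. In general, $A/\ker\pi$ carries a normal coaction with the same crossed product, called the normalization. The coaction is \emph{maximal} if the canonical surjection $D\rtimes G\to A\otimes\mathbb K(L^2G)$ is injective.

\subsection{Square-integrability}

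For $v\in L^2(G)$, let $I_v\colon L^2(G,A)\to A$ be the operator $\zeta\mapsto\int v(t)\zeta(t)\dd t$. Its adjoint is $b\mapsto b\otimes\bar v$.

\begin{defn}
\label{def:si}
An element $x\in A$ is \emph{square-integrable} if there is an adjointable operator $\Lambda(x)\colon A\to L^2(G,A)$ with
\[
I_v\Lambda(x)=\delta_v(x)\qquad\text{for all $v\in\FAc$.}
\]
\end{defn}

The operator $\Lambda(x)$ is unique. The square-integrable elements form a Banach space $A_\si$ for the norm $\norm{x}_\si\defeq\norm{x}+\norm{\Lambda(x)}$.

\begin{lem}
\label{lem:left_bounded}
Let $x\in A$ and let $T\colon A\to L^2(G,A)$ be adjointable. Put $V(g)\defeq\int g(t)V_t\dd t$. Then $x\in A_\si$ and $\Lambda(x)=T$ if and only if
\begin{equation}
\label{eq:left_bounded}
\pi(x)I_g^*=V(g)^*T\qquad\text{for all $g\in\CONT_c(G)$.}
\end{equation}
\end{lem}

\begin{proof}
Given $g,h\in\CONT_c(G)$, let $v(t)\defeq\int h(ts)\overline{g(s)}\dd s=\langle\bar h,\lambda_t\bar g\rangle$. Then $v\in\FAc$ and $I_h\pi(x)I_g^*=\delta_v(x)$. Also $V(g)I_h^*=I_v^*$, so that $I_hV(g)^*=I_v$. Thus \eqref{eq:left_bounded} says that $\delta_v(x)=I_vT$ for all $v$ of this form. If $h\in\FAc$ and $g$ runs through an approximate identity, then $v\to h$ both in $\FA$ and in $L^2(G)$. So the identity extends to all of $\FAc$.
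\end{proof}

\begin{rem}
Let $G$ be Abelian and let $\alpha$ be the action of $\widehat G$. If $v(t)=\int f(\chi)\chi(t)\dd\chi$, then $\delta_v(x)=\int f(\chi)\alpha_\chi(x)\dd\chi$. By Plancherel's Theorem, $x\in A_\si$ if and only if $x^*$ is square-integrable in the sense of \cite{Meyer,BM}, and the Fourier transform carries $\Lambda(x)$ to their operator $\langle\!\langle x^*|$ and $D$ to $C^*_\red(\widehat G,A)$. So our subspaces are the adjoints of those in \cite{BM}. For general $G$, \eqref{eq:left_bounded} is the description by left bounded vectors of square-integrability for the Plancherel weight, compare \cite{BM2,Buss1}. We shall not need weights.
\end{rem}

\begin{lem}
\label{lem:rules}
Let $x\in A_\si$, $a\in A$, $u\in\FS$ and $m\in\Mult_t(A)$. Then $ax$, $\delta_u(x)$ and $xm$ are square-integrable, and
\[
\Lambda(ax)=\pi(a)\Lambda(x),\quad
\Lambda(\delta_u(x))=M_u\Lambda(x),\quad
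\Lambda(xm)=V_t^*\Lambda(x)m.
\]
\end{lem}

\begin{proof}
The first formula follows from Lemma~\ref{lem:left_bounded} because $\pi(a)$ commutes with $V(g)^*$. The second follows from $I_vM_u=I_{vu}$. For the third, put $w(s)\defeq v(st)$. Then $\delta_v(xm)=\delta_w(x)m$ and $I_w=I_vV_t^*$.
\end{proof}

\begin{defn}
A subset of $A_\si$ is \emph{relatively continuous} if $\Lambda(x)\Lambda(y)^*\in D$ for all its elements $x,y$. A subspace $\N\subseteq A_\si$ is \emph{complete} if it is $\si$-closed, $A\N\subseteq\N$, and $\delta_u(\N)\subseteq\N$ for all $u\in\FA$. A complete subspace is \emph{essential} if it is the $\si$-closed span of the elements $\delta_u(ax)$ with $u\in\FAc$, $a\in A$, $x\in\N$.
\end{defn}

For subspaces of $A_\si$, the word \emph{dense} alone means norm dense in $A$, and \emph{separable} refers to the $\si$-norm.

The \emph{completion} of a subset of $A_\si$ is the smallest complete subspace that contains it. One gets it by repeatedly applying the operations $x\mapsto ax$ and $x\mapsto\delta_u(x)$ and then taking the $\si$-closed span. Both operations multiply $\Lambda(x)$ on the left by a multiplier of $D$. Hence the completion of a relatively continuous set is relatively continuous.

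\subsection{Fourier coefficients}

Let $A_\ii\defeq\spn A_\si^*A_\si\subseteq A_\si$ be the space of \emph{integrable} elements. The coaction is \emph{integrable} if $A_\ii$ is dense in $A$. The next lemma gives the Fourier coefficients of \cite{Exel,Buss1}.

\begin{lem}
\label{lem:Fourier}
For $a\in A_\ii$ there is a unique strictly continuous function $\hat a\colon G\to\Mult(A)$ with
\begin{equation}
\label{eq:inversion}
\delta_v(a)=\int_G v(t)\hat a(t)\dd t\qquad\text{for all $v\in\FAc$.}
\end{equation}
We have $\hat a(t)\in\Mult_t(A)$, $\hat a(t)^*=\Delta(t)^{-1}\widehat{a^*}(t^{-1})$, and
\begin{equation}
\label{eq:coefficient}
\widehat{x^*y}(t)=\Lambda(x)^*V_t\Lambda(y)\qquad\text{for $x,y\in A_\si$.}
\end{equation}
\end{lem}

\begin{proof}
Uniqueness holds because $\FAc$ is dense in $\CONT_c(G)$. Lemmas \ref{lem:left_bounded} and~\ref{lem:rules} give
\[
\delta_v(x^*y)=I_v\pi(x)^*\Lambda(y)=\Lambda(x)^*V(v)\Lambda(y).
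\]
This proves existence and \eqref{eq:coefficient}. The formula for the adjoint follows from $V_t^*=\Delta(t)^{-1}V_{t^{-1}}$. For $u\in\FS$, we have
\[
\int v(t)\delta_u(\hat a(t))\dd t=\delta_{uv}(a)=\int v(t)u(t)\hat a(t)\dd t
\]
for all $v\in\FAc$. Thus $\delta_u(\hat a(t))=u(t)\hat a(t)$.
\end{proof}

Let $\Gamma(A)$ be the space of strictly continuous, compactly supported functions $f\colon G\to\Mult(A)$ with $f(t)\in\Mult_t(A)$ for all $t$ and $\int f\in A$. Such functions are bounded, and $\delta_u(\int f)=\int uf$ for $u\in\FS$. Hence $\int f$ is square-integrable, and the associated operator maps $b\in A$ to the function $t\mapsto f(t)b$. In particular, $\int f$ determines $f$. We identify the two, so that $\Gamma(A)\subseteq A_\si$ and
\begin{equation}
\label{eq:Gamma}
(\Lambda(f)b)(t)=f(t)b,\qquad \norm{f}_\si\le\norm{f}_{L^1}+\norm{f}_{L^2}.
\end{equation}
Equation \eqref{eq:inversion} now reads $\delta_v(a)=v\hat a\in\Gamma(A)$.

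A strictly continuous, compactly supported kernel $k\colon G\times G\to\Mult(A)$ defines an adjointable operator $(T_k\zeta)(s)=\int k(s,t)\zeta(t)\dd t$, and
\begin{equation}
\label{eq:HS}
\norm{T_k}^2\le\iint\norm{k(s,t)}^2\dd s\dd t.
\end{equation}
To see this, represent $A$ faithfully on a Hilbert space and use the Cauchy--Schwarz inequality. The integrand is lower semi-continuous because the norm is strictly lower semi-continuous.

For $f,h\in\Gamma(A)$, the operator $\dual_r(\Lambda(f)\Lambda(h)^*)$ has the kernel $\Delta(r)f(sr)h(tr)^*$. Since $\pi(f)=\int f(t)\otimes\lambda_t\dd t$, we also have
\[
(\pi(f)\zeta)(s)=\int f(sr)\zeta(r^{-1})\dd r,\qquad
(\pi(h)^*\zeta)(r^{-1})=\Delta(r)\int h(tr)^*\zeta(t)\dd t
\]
for $\zeta\in\CONT_c(G,A)$. Comparing kernels gives
\begin{equation}
\label{eq:average}
M_\phi\,\pi(f)\pi(h)^*=\int_G M_\phi\,\dual_r\bigl(\Lambda(f)\Lambda(h)^*\bigr)\dd r
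\qquad\text{for $\phi\in\CONT_c(G)$.}
\end{equation}
The integrand vanishes outside the compact set $(\supp\phi)^{-1}\supp f$.

\subsection{Relative continuity via measurability}
\label{sec:auto}

A function $G\to\Mult(A)$ is \emph{measurable} if on each compact set it is an almost everywhere norm limit of simple measurable functions. A strictly continuous function $k$ with norm separable range is measurable. Indeed, $t\mapsto\norm{k(t)-m}$ is lower semi-continuous for each $m$, so $k$ is a uniform limit of Borel functions with countably many values.

\begin{defn}
A set of functions $G\to\Mult(A)$ is \emph{relatively measurable} if $t\mapsto f(gt)h(t)^*$ is measurable for all its elements $f,h$ and all $g\in G$. A subset $\W\subseteq A_\ii$ is \emph{relatively measurable} if $\{\hat a\mid a\in\W\}$ is.
\end{defn}

For metrizable $G$, the next lemma is just dominated convergence.

\begin{lem}
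\label{lem:dominated}
Let $F$ be a bounded Borel function on $G\times G$ with compact support such that $F(g,\cdot)$ is continuous for each $g$. Then
\[
\lim_{r\to e}\int_G|F(g,r)-F(g,e)|\dd g=0.
\]
\end{lem}

\begin{proof}
Translations act continuously on $L^1(G\times G)$. So there are compact neighborhoods $U_1\supseteq U_2\supseteq\dotsb$ of $e$ with
\[
\iint|F(g,sr)-F(g,s)|\dd s\dd g\le2^{-n}\qquad\text{for $r\in U_n$.}
\]
If the assertion fails, there are $\varepsilon>0$ and $r_n\in U_n$ such that $\int|F(g,r_n)-F(g,e)|\dd g\ge\varepsilon$ for all $n$. Summing the estimates above shows that $F(g,\cdot\,r_n)\to F(g,\cdot)$ in $L^1(G)$ for almost all $g$.

The set $\{F(g,\cdot\,r)\mid r\in U_1\}\subseteq\CONT_c(G)$ is compact in the supremum norm. The $L^1$-topology on it is weaker and Hausdorff, so the two topologies agree. Hence $F(g,r_n)\to F(g,e)$ for almost all $g$. This contradicts the Dominated Convergence Theorem.
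\end{proof}

\begin{thm}
\label{thm:auto}
Every relatively measurable subset of\/ $\Gamma(A)$ is relatively continuous.
\end{thm}

\begin{proof}
Let $f,h$ belong to the subset and put $T\defeq\Lambda(f)\Lambda(h)^*$. We first show that
\begin{equation}
\label{eq:T_continuous}
\lim_{r\to e}\norm{\dual_r(T)-T}=0.
\end{equation}
Define
\[
k_g(t)\defeq\Delta(t)^{1/2}f(gt)h(t)^*,\qquad
F(g,r)\defeq\int_G\norm{\Delta(r)^{1/2}k_g(tr)-k_g(t)}^2\dd t.
\]
The substitution $s=gt$ in \eqref{eq:HS} gives
\[
\norm{\dual_r(T)-T}^2\le\int_G F(g,r)\dd g.
\]
The integrand that defines $F$ is non-negative and lower semi-continuous in $(g,r,t)$. It is therefore the supremum of an increasing net in $\CONT_c(G^3)$, and so $F$ is lower semi-continuous. The function $F$ vanishes unless $g\in(\supp f)(\supp h)^{-1}$, it is bounded when $r$ stays in a compact set, and $F(g,e)=0$.

By hypothesis, each $k_g$ belongs to the Bochner $L^2$-space of functions from $G$ to the Banach space $\Mult(A)$. Translations act continuously on this space. Hence $F(g,\cdot)$ is continuous for each $g$. Now multiply $F$ by a function of $r$ in $\CONT_c(G)$ that equals $1$ near $e$. Lemma~\ref{lem:dominated} then yields \eqref{eq:T_continuous}.

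Next we claim that
\begin{equation}
\label{eq:smeared}
\int_G M_{\Phi(\cdot,r)}\,\dual_r(T)\dd r\in D\qquad\text{for all $\Phi\in\CONT_c(G\times G)$.}
\end{equation}
If $\Phi(s,r)=\phi(s)u(sr)$ with $\phi\in\CONT_c(G)$ and $u\in\FAc$, then the integrand is $M_\phi\dual_r(\Lambda(uf)\Lambda(h)^*)$. By \eqref{eq:average}, the integral is $M_\phi\pi(uf)\pi(h)^*\in D$. Since $(s,r)\mapsto(s,sr)$ is a homeomorphism, such functions $\Phi$ span a dense subspace of $\CONT_c(G\times G)$ in the inductive limit topology. This proves \eqref{eq:smeared}.

Finally, take $\Phi(s,r)=w(r)u(sr)$ with $w\in\CONT_c(G)$ and $u=1$ on $\supp f$. We get $\int w(r)\dual_r(T)\dd r\in D$. As $w$ runs through an approximate identity, these integrals converge to $T$ in norm by \eqref{eq:T_continuous}. Thus $T\in D$.
\end{proof}

\section{Continuous spectral decompositions}

\subsection{From Fell bundles to subspaces}

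Let $\B=(\B_t)_{t\in G}$ be a Fell bundle; see \cite{FD} and \cite[\S2]{BE}. There is a nondegenerate, strictly continuous representation of $\B$ in $\Mult(C^*(\B))$ such that $f=\int f(t)\dd t$ for $f\in\CONT_c(\B)$. The \emph{dual coaction} on $C^*(\B)$ maps $b\in\B_t$ to $b\otimes t$. The regular representation $\lambda_\B$ acts by convolution on $L^2(\B)$, the completion of $\CONT_c(\B)$ for the $\B_e$-valued inner product $\int f(t)^*h(t)\dd t$. Its image is $C^*_\red(\B)$.

\begin{defn}
A \emph{continuous spectral decomposition} of $A$, briefly a \emph{decomposition}, is a Fell bundle $\B$ over $G$ with an equivariant surjective $^*$-homomorphism $\kappa\colon C^*(\B)\to A$ whose extension to multipliers is injective on $\B_e$.
\end{defn}

The extension of $\kappa$ is then isometric on all fibers. We use it to identify $\B_t$ with a subspace of $\Mult_t(A)$ and $\CONT_c(\B)$ with a subspace of $\Gamma(A)$. The subalgebra $\B_e$ is nondegenerate. We regard two decompositions as equal if there is an isomorphism of the bundles that is compatible with the maps $\kappa$. This means that they yield the same subspace of $\Gamma(A)$.

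\begin{lem}
\label{lem:kernel}
Every decomposition satisfies $\ker(\pi\circ\kappa)=\ker\lambda_\B$.
\end{lem}

\begin{proof}
Let $X(\B)$ be the norm closure of $\Lambda(\CONT_c(\B))$. By \eqref{eq:Gamma}, $\Lambda$ extends to an isometry from $L^2(\B)$ onto $X(\B)$. By Lemma~\ref{lem:rules}, it intertwines $\lambda_\B(c)$ with left multiplication by $\pi(\kappa(c))$. So $\lambda_\B(c)=0$ if and only if $\pi(\kappa(c))X(\B)=0$. In this case, \eqref{eq:left_bounded} gives $\pi(\kappa(c))\pi(f)I_g^*=0$ for all $f\in\CONT_c(\B)$ and $g\in\CONT_c(G)$, and hence $\pi(\kappa(c))=0$.
\end{proof}

Thus $\ker\kappa\subseteq\ker\lambda_\B$. Conversely, this inclusion forces $\kappa$ to be injective on $\B_e$, since $\B_e$ acts faithfully on $L^2(\B)$. So our definition agrees with the one in the introduction. For Abelian $G$, all coactions are normal. The lemma for $A=C^*(\B)$ then shows that $\lambda_\B$ is injective. Hence $\kappa$ is always an isomorphism, as in \cite{BM}.

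Let $\N(\B)$ be the $\si$-closure of $\CONT_c(\B)$, and keep the notation $X(\B)$.

\begin{prop}
\label{pro:from_bundle}
Let $\B$ be a decomposition of $A$.
\begin{enumerate}[(i)]
\item $\N(\B)$ is dense, complete and relatively continuous.
\item $\N(\B)=\{x\in A_\si\mid\Lambda(x)\in X(\B)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The space $\CONT_c(\B)$ is a dense subalgebra of $A$ that is invariant under the maps $\delta_u$. So $\N(\B)$ is dense and complete by Lemma~\ref{lem:rules}. For $f,h\in\CONT_c(\B)$, the function $t\mapsto f(gt)h(t)^*$ is continuous with values in the Banach space $\B_g$. Theorem~\ref{thm:auto} now gives (i).

For (ii), we use a net $(f_i)$ in $\CONT_c(\B)$ that is bounded in $L^1$-norm, has supports in a fixed compact set, and satisfies $h*f_i\to h$ uniformly for each $h\in\CONT_c(\B)$; compare \cite[VIII.5.11]{FD}. To get one, extend the members of an approximate unit of $\B_e$ to continuous sections, and multiply these by non-negative functions of integral $1$ with sufficiently small supports around $e$. By \eqref{eq:Gamma}, $h*f_i\to h$ in the $\si$-norm. So $(f_i)$ is a bounded right approximate unit for $A$.

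For $y\in A_\si$, Lemma~\ref{lem:rules} gives $\Lambda(yf_i)=\int V_t^*\Lambda(y)f_i(t)\dd t$. Hence there is a constant $c$ with $\norm{\Lambda(yf_i)}\le c\norm{\Lambda(y)}$ for all $y$ and $i$. Now let $x\in A_\si$ and $\Lambda(x)\in X(\B)$. For every $h\in\CONT_c(\B)$ we get
\[
\limsup_i\norm{\Lambda(xf_i-x)}\le(c+1)\norm{\Lambda(x-h)}.
\]
The right-hand side can be made arbitrarily small. Thus $xf_i\to x$ in the $\si$-norm. Since $\N(\B)$ is a left ideal, it contains $xf_i$ and hence $x$. The reverse inclusion is clear.
\end{proof}

\subsection{The inverse construction}

For a subspace $\N\subseteq A_\si$, let $\W_\N\defeq\spn\N^*\N\subseteq A_\ii$.

\begin{prop}
\label{pro:to_bundle}
Let $\N$ be dense, complete and relatively continuous, and let $X$ be the norm closure of $\Lambda(\N)$. There is a unique decomposition $\B$ with $\N(\B)=\N$. It satisfies
\[
X(\B)=X=\cspn DX,\qquad \B_t=\cspn X^*\rho_tX.
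\]
The functions $\hat a$ for $a\in\W_\N$ are continuous sections, and the sections $u\hat a$ with $u\in\FAc$ span a dense subspace of $\CONT_c(\B)$ in the inductive limit topology.
\end{prop}

\begin{proof}
We have $DX\subseteq X$ by completeness and $XX^*\subseteq D$ by relative continuity. Since $T=\lim(TT^*)^{1/n}T$ for $T\in X$, we get $X=\cspn DX$.

Define $\B_t$ by the formula in the statement. Then $\B_t\subseteq\Mult_t(A)$ by Lemma~\ref{lem:Fourier}. For $S,T,S',T'\in X$ we have
\begin{equation}
\label{eq:operations}
\begin{aligned}
(S^*\rho_tT)^*&=T^*\rho_{t^{-1}}S,\\
(S^*\rho_sT)(S'^*\rho_tT')&=S^*\rho_{st}\,\dual_{t^{-1}}(TS'^*)\,T'.
\end{aligned}
\end{equation}
So $\B_t^*=\B_{t^{-1}}$ and $\B_s\B_t\subseteq\B_{st}$.

Let $\Sigma$ be the space of sections $\sigma(t)=\sum_{j=1}^nS_j^*\rho_tT_j$ with $S_j,T_j\in X$. The function
\[
\sigma(t)^*\sigma(t)=\sum_{j,l}T_j^*\,\dual_{t^{-1}}(S_jS_l^*)\,T_l
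\]
is norm continuous, and hence so is $t\mapsto\norm{\sigma(t)}$. A vector space of sections with continuous norms and fiberwise dense values consists of continuous sections for a unique Banach bundle topology \cite[II.13.18]{FD}. We give $\B$ this topology. The map $X\times G\times X\to\B$, $(S,t,T)\mapsto S^*\rho_tT$, is then continuous. So \eqref{eq:operations} shows that $t\mapsto\sigma(t)^*$ and $(s,t)\mapsto\sigma(s)\tau(t)$ are continuous for $\sigma,\tau\in\Sigma$. This suffices for the continuity of the involution and the multiplication \cite[VIII.2.4, VIII.3.2]{FD}. Thus $\B$ is a Fell bundle.

The sections in $\Sigma$ are strictly continuous. By local uniform approximation, so is the inclusion $\B\to\Mult(A)$. It therefore integrates to a $^*$-homomorphism $\kappa\colon C^*(\B)\to\Mult(A)$. By \eqref{eq:coefficient}, the sections $\hat a$ with $a\in\W_\N$ are continuous and have dense values in each fiber. A partition of unity shows that the sections $u\hat a$ span a dense subspace of $\CONT_c(\B)$. Since $\kappa(u\hat a)=\delta_u(a)$ and $\W_\N$ is dense, the range of $\kappa$ is $A$. The map $\kappa$ is equivariant because $\B_t\subseteq\Mult_t(A)$, and its extension is the inclusion map on $\B_e$. So we have a decomposition.

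The elements $\delta_u(a)$ above lie in $\N$. Hence $\N(\B)\subseteq\N$ by \eqref{eq:Gamma}. Since $X=\cspn DX$ and $\N$ is dense, $X$ is the closed span of the operators
\[
M_u\pi(x^*)\Lambda(y)=\Lambda(\delta_u(x^*y)),\qquad u\in\FAc,\ x,y\in\N.
\]
Thus $X=X(\B)$, and Proposition~\ref{pro:from_bundle}(ii) gives $\N\subseteq\N(\B)$.

Suppose that also $\N=\N(\B')$. For $f,h\in\CONT_c(\B')$ we have $(f^**h)(t)=\Lambda(f)^*V_t\Lambda(h)$. These sections are continuous for both $\B$ and $\B'$, and their values span dense subspaces of both $\B_t$ and $\B'_t$. So the fibers and the topologies agree.
\end{proof}

\subsection{The main theorem}

We call $\N\subseteq A_\si$ \emph{spectrally invariant} if $\N\cdot\hat a(t)\subseteq\N$ for all $a\in\W_\N$ and $t\in G$; compare \cite{Exel,BM}.

A \emph{completed Fell bundle} is a Fell bundle $\B$ with a quotient $C^*_\mu(\B)$ of $C^*(\B)$ such that $\lambda_\B$ factors through $C^*_\mu(\B)$ and the dual coaction descends to a coaction on it. A morphism of Fell bundles is a continuous, fiberwise linear map over $G$ that preserves products and adjoints. It is a morphism of completed Fell bundles if the induced map on sections extends to the chosen completions.

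\begin{thm}
\label{thm:main}
Let $G$ be a locally compact group, let $(A,\delta)$ be a coaction of $G$, and let $\N\subseteq A_\si$ be dense and complete. The following are equivalent:
\begin{enumerate}[(a)]
\item $\N=\N(\B)$ for a continuous spectral decomposition $\B$ of $A$;
\item $\N$ is relatively continuous;
\item $\N$ is essential and $\W_\N$ is relatively measurable.
\end{enumerate}
If $\N$ is separable, they are also equivalent to
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item $\N$ is essential and spectrally invariant.
\end{enumerate}
The decomposition in \textup{(a)} is unique.

The assignment $\B\mapsto(C^*_\mu(\B),\N(\B))$ is an equivalence from the category of completed Fell bundles over $G$ to the category of coactions equipped with such a subspace. The morphisms in the latter are the equivariant $^*$-homomorphisms $\varphi\colon A\to A'$ with $\varphi(\N)\subseteq\N'$.
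\end{thm}

We state the consequences before giving the proof.

\begin{cor}
\label{cor:max_normal}
The functors $C^*$ and $C^*_\red$ make the category of Fell bundles over $G$ equivalent to the categories of maximal and of normal coactions, respectively, equipped with a subspace as in Theorem~\ref{thm:main}.
\end{cor}

\begin{cor}
\label{cor:existence}
A coaction has a continuous spectral decomposition if and only if there is a relatively measurable subset $\W\subseteq A_\ii$ with $\cspn A\W=A$.

If $A$ is $\sigma$-unital, this holds if and only if there is a strictly positive $a\in A_\ii$ such that $\{\hat a(gt)\hat a(t)^*\mid t\in G\}$ is norm separable for each $g\in G$.
\end{cor}

\begin{thm}
\label{thm:count}
Let $(A,\delta)$ be an integrable coaction of $G$.
\begin{enumerate}[(i)]
\item If $\Mult_e(A)$ has a separable, nondegenerate, closed ideal $C$, then $A$ has exactly one continuous spectral decomposition. Its fibers are $\cspn C\Mult_t(A)$.
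\item Let $A$ be separable and $G$ second countable. If there is no such ideal, then $A$ either has no continuous spectral decomposition or has exactly $2^{\aleph_0}$ with separable unit fiber.
\end{enumerate}
\end{thm}

Coactions with a decomposition are integrable by Proposition~\ref{pro:from_bundle}. So this theorem gives the uniqueness criterion stated in the introduction.

\subsection{Proof of the main theorem}

Propositions \ref{pro:from_bundle} and~\ref{pro:to_bundle} give the equivalence of (a) and (b) and the uniqueness of $\B$.

Assume (b), and let $\B$ and $X$ be as in Proposition~\ref{pro:to_bundle}. The elements $\delta_u(x^*y)$ with $u\in\FAc$, $x,y\in\N$ span a dense subspace of $\CONT_c(\B)$, so $\N$ is essential. For $a,b\in\W_\N$, the function \eqref{eq:products} is continuous with values in $\B_g$. This proves (c). If $x\in\N$ and $m=S^*\rho_tT$ with $S,T\in X$, then
\[
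\Lambda(xm)=\Delta(t)^{-1/2}\,\dual_{t^{-1}}\bigl(\Lambda(x)S^*\bigr)\,T\in X
\]
by Lemma~\ref{lem:rules}. So $xm\in\N$ by Proposition~\ref{pro:from_bundle}(ii). This proves (d).

Assume (c). The elements $\delta_u(a)=u\hat a$ with $u\in\FAc$ and $a\in\W_\N$ form a relatively measurable subset of $\Gamma(A)$. It is relatively continuous by Theorem~\ref{thm:auto}. Its span is $\si$-dense in $\N$ because $\N$ is essential and $\N^*$ is dense in $A$. This gives (b).

Assume (d) and let $\N$ be separable. Let $a=x^*y$ with $x,y\in\N$, and let $b\in\W_\N$. The multiplier $m\defeq\hat b(t)^*$ is a scalar multiple of $\widehat{b^*}(t^{-1})$. So $ym\in\N$, and $\Lambda(ym)=\Delta(t)V_t\Lambda(y)m$ by Lemma~\ref{lem:rules}. Hence
\[
\hat a(gt)\hat b(t)^*=\Lambda(x)^*V_gV_t\Lambda(y)m\in\Lambda(x)^*V_g\Lambda(\N).
\]
The last space is separable and does not depend on $t$. Thus the strictly continuous function \eqref{eq:products} is measurable, and (c) holds.

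It remains to treat morphisms. A morphism $\psi\colon\B\to\B'$ of completed Fell bundles induces an equivariant $^*$-homomorphism. It is $\si$-contractive on $\CONT_c(\B)$ because
\[
\norm{\Lambda(\psi\circ f)}^2=\Bigl\lVert\psi\Bigl(\int f(t)^*f(t)\dd t\Bigr)\Bigr\rVert\le\norm{\Lambda(f)}^2.
\]
So it maps $\N(\B)$ into $\N(\B')$, and we have a functor. The functor is faithful because a continuous section passes through each point of $\B$. It is essentially surjective by (a) and Lemma~\ref{lem:kernel}.

To see that it is full, let $\varphi\colon A\to A'$ be equivariant with $\varphi(\N(\B))\subseteq\N(\B')$. As in \cite{BM}, we use the normal extension $\varphi^{**}$ to the biduals, which contain the multiplier algebras. For $a\in\W_{\N(\B)}$ and $v\in\FAc$, we have an equality of weak$^*$ integrals
\[
\int v(t)\varphi^{**}(\hat a(t))\dd t=\varphi(\delta_v(a))=\delta'_v(\varphi(a))=\int v(t)\widehat{\varphi(a)}(t)\dd t.
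\]
Both integrands are weak$^*$ continuous, so $\varphi^{**}(\hat a(t))=\widehat{\varphi(a)}(t)$ for all $t$. Hence $\varphi^{**}$ restricts to contractions $\psi\colon\B_t\to\B'_t$ that preserve products and adjoints. The map $\psi$ is continuous because it sends the generating sections $\hat a$ to continuous sections. The map $f\mapsto\psi\circ f$ agrees with $\varphi$ on the sections $v\hat a$, and hence on $\CONT_c(\B)$. This finishes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:max_normal}]
By Lemma~\ref{lem:kernel}, $C^*_\red(\B)$ is the normalization of every completion $C^*_\mu(\B)$. So it is the only normal one, and the map $C^*(\B)\to C^*_\mu(\B)$ induces an isomorphism of crossed products. An equivariant surjection with this property onto a maximal coaction is injective, and the dual coaction on $C^*(\B)$ is maximal \cite[Lemma 3.2 and Theorem 3.1]{BE}. So $C^*(\B)$ is the only maximal completion.

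Every morphism of Fell bundles induces an equivariant map between the full algebras. This map descends to the reduced algebras because $\ker\pi=\bigcap_{v\in\FA}\ker\delta_v$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:existence}]
Given $\W$, let $\N$ be the completion of $\{\delta_u(a)\mid u\in\FAc,\ a\in\W\}$. It is relatively continuous by Theorem~\ref{thm:auto}. We must show that it is dense. Let $a\in\W$, $c\in A$, $v\in\FAc$, and choose $w\in\FAc$ with $vw=v$. Then $\delta_v(ca)=I_vM_w\pi(c)\Lambda(a)$. We may approximate $M_w\pi(c)\in D$ by sums of operators $\pi(c')M_u$ with $c'\in A$, $u\in\FAc$. So $\delta_v(ca)$ is a norm limit of sums of elements
\[
I_v\pi(c')M_u\Lambda(a)=\delta_v\bigl(c'\delta_u(a)\bigr)\in\N.
\]
The elements $\delta_v(ca)$ span a dense subspace of $A$. Thus $\N$ is dense and gives a decomposition. Conversely, if $\N=\N(\B)$, we may take $\W=\W_\N$.

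If $a$ is as in the second assertion, then $\W=\{a\}$ satisfies the first. Conversely, let $\N=\N(\B)$ and let $x_n\in\N$ converge in norm to a strictly positive element $c$. Choose $\varepsilon_n>0$ so that $x\defeq\sum\varepsilon_nx_n^*x_n$ converges in $\N$. A state that vanishes on $x$ would vanish on $c^2$. Hence $x$ and $a\defeq x^2\in\W_\N$ are strictly positive. By \eqref{eq:coefficient}, $\Delta^{1/2}\hat a$ is a uniform limit of sections $\Delta^{1/2}(f^**f)$ with $f\in\CONT_c(\B)$. So the continuous function $t\mapsto\hat a(gt)\hat a(t)^*\in\B_g$ vanishes outside a $\sigma$-compact set and has separable range.
\end{proof}

\subsection{Proof of the counting theorem}

\begin{lem}
\label{lem:separable}
Let $Y$ be a set of adjointable operators between two Hilbert modules. If\/ $YY^*$ and $Y^*Y$ are separable, then so is $Y$.
\end{lem}

\begin{proof}
Choose a countable subset $Y_0\subseteq Y$ such that $Y_0Y_0^*$ is dense in $YY^*$. Each $y\in Y$ is the limit of $yy^*\cdot y(\varepsilon+y^*y)^{-1}$ as $\varepsilon\searrow0$. So it lies in the closure of the separable set $Y_0\cdot C^*(Y^*Y)$.
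\end{proof}

\begin{lem}
\label{lem:Brown}
Let $B\subseteq\Mult_e(A)$ be a separable, nondegenerate $C^*$-subalgebra with an increasing approximate unit $(b_n)$ of positive contractions. If $z\in\Mult(A)$ and $z\Mult_e(A)z^*$ is separable, then $zb_n\to z$ in norm.
\end{lem}

\begin{proof}
The decreasing sequence $\norm{z(1-b_n)z^*}$ dominates $\norm{z(1-b_n)}^2$. Suppose that it stays above some $\varepsilon>0$. Since $b_n\to1$ strictly, there are $n_1<n_2<\dotsb$ such that $d_j\defeq b_{n_{j+1}}-b_{n_j}$ satisfies $\norm{zd_jz^*}>\varepsilon$.

For $S\subseteq\Nset$, the series $m_S\defeq\sum_{j\in S}d_j$ converges strictly, because its partial sums over indices $j\ge J$ lie between $0$ and $1-b_{n_J}$. So $m_S\in\Mult_e(A)$. If $S\subsetneq S'$, then $\norm{zm_{S'}z^*-zm_Sz^*}>\varepsilon$ by positivity. There are uncountable chains of subsets of $\Nset$, so this contradicts separability.
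\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}\textup{(i)}]
Let $(c_n)$ be an increasing approximate unit of $C$ and put $C_t\defeq\cspn C\Mult_t(A)$, so that $C_e=C$. If $z\in C_t$, then $z\Mult_e(A)z^*\subseteq C$. Lemma~\ref{lem:Brown} gives $z^*=\lim c_nz^*\in C_{t^{-1}}$. Hence
\[
C_t=C_{t^{-1}}^*=\cspn\Mult_t(A)C,\qquad C_s\Mult_t(A)\subseteq C_{st}.
\]
Each $C_t$ is separable by Lemma~\ref{lem:separable}.

\emph{Existence.} Let $\Gamma_C\defeq\{f\in\Gamma(A)\mid f(t)\in C_t\text{ for all }t\}$. This space contains $c\,\delta_u(a)$ for $c\in C$, $u\in\FAc$, $a\in A_\ii$, so it is dense. It is relatively measurable because $f(gt)h(t)^*$ stays in the separable space $C_g$. By Theorems \ref{thm:auto} and~\ref{thm:main}, its completion $\N_C$ comes from a decomposition.

Let $X_C$ be the closure of $\Lambda(\N_C)$. For $f\in\Gamma_C$, the function $f(t)^*f(t)$ has values in $C$ and is therefore measurable. Thus $\Lambda(f)^*\Lambda(f)=\int f(t)^*f(t)\dd t$ is a Bochner integral and belongs to $C$. It follows that $\Lambda(f)c_n\to\Lambda(f)$. This property is preserved by left multiplication, sums and norm limits. So
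\begin{equation}
\label{eq:XC}
Tc_n\to T\qquad\text{for all $T\in X_C$.}
\end{equation}

\emph{Uniqueness.} Let $\B$ be any decomposition and put $X\defeq X(\B)$. For $S,T\in X$, $f,h\in\Gamma_C$ and $u\in\FAc$, Equation \eqref{eq:average} gives
\[
S^*M_u\pi(f)\pi(h)^*T=\int_G\bigl((M_{\bar u}S)^*\rho_r\Lambda(f)\bigr)\bigl(\Lambda(h)^*\rho_{r^{-1}}T\bigr)\dd r.
\]
The integrand is norm continuous because $\Lambda(f)\Lambda(h)^*\in D$. Its first factor lies in $C_r$ by Lemma~\ref{lem:Fourier} and \eqref{eq:XC}, and its second factor lies in $\Mult_{r^{-1}}(A)$. So the integral lies in $C$. The operators $M_u\pi(f)\pi(h)^*$ span a dense subspace of $D$. Hence
\[
\B_e=\cspn X^*DX\subseteq C,\qquad \B_t=\B_e\B_t\subseteq C_t.
\]
Thus $\CONT_c(\B)\subseteq\Gamma_C$ and $X\subseteq X_C$.

In particular, $\B_e$ is separable. Let $(b_n)$ be an increasing approximate unit for it. Lemma~\ref{lem:Brown} gives $cb_n\to c$ for all $c\in C$. By \eqref{eq:XC}, $Tb_n\to T$ for all $T\in X_C$. But
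\[
Tb_n\in\cspn TX^*X\subseteq\cspn DX=X.
\]
So $X=X_C$. Proposition~\ref{pro:from_bundle}(ii) shows that $\N(\B)=\N_C$, which determines $\B$.

\emph{The fibers.} It remains to prove $C_t\subseteq\B_t$. Let $z\in C_t$. If $f\in\CONT_c(\B)$, then $fz$ belongs to $\Gamma_C$, being the function $s\mapsto\Delta(t)^{-1}f(st^{-1})z$. By Lemma~\ref{lem:rules}, $Xz\subseteq\rho_tX_C=\rho_tX$. Hence $\B_ez\subseteq\B_t$, and $z=\lim b_nz\in\B_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}\textup{(ii)}]
Here $\FA$ and $D$ are separable. By Lemma~\ref{lem:separable}, $\B_e$ is separable if and only if $X(\B)$ is, that is, if and only if $\N(\B)$ is. A separable $\N(\B)$ is determined by a countable subset of $A$. So there are at most $2^{\aleph_0}$ decompositions with separable unit fiber.

Suppose that $A$ has a decomposition $\B$. Choose a countable subset of $\N(\B)$ that is dense in $A$. Its completion $\N$ is dense, relatively continuous and separable. Let $X$ be the closure of $\Lambda(\N)$. Let $\U$ be the unitary group of $\Mult_e(A)$. It is a Polish space in the strict topology, being closed in the unitary group of $\Mult(A)$. For $w\in\U$, we have $\Lambda(xw)=\Lambda(x)w$ and $\delta_u(xw)=\delta_u(x)w$. Thus $\N w$ is again dense, complete, relatively continuous and separable. We show that $2^{\aleph_0}$ of these subspaces are distinct.

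If $T\U$ were separable for every $T\in X$, then $Y\defeq X\Mult_e(A)$ would be separable. Then $\cspn Y^*Y$ would be a separable ideal of $\Mult_e(A)$ that contains the nondegenerate subalgebra $\cspn X^*X$. This is excluded. So there are $T\in X$, $\varepsilon>0$ and an uncountable set $Z\subseteq\U$ such that all pairs of distinct points of $Z$ lie in
\[
O\defeq\{(w,w')\in\U\times\U\mid\norm{Tw-Tw'}>\varepsilon\}.
\]
This set is open for the strict topology. After removing countably many points, we may assume that $Z$ has no strictly isolated points.

We now carry out the usual perfect set construction. Fix a complete metric on $\U$. Any open set that meets $Z$ contains two points of $Z$. So we can recursively choose open sets $U_\sigma$ that meet $Z$, indexed by finite binary words $\sigma$, with
\[
\operatorname{diam}U_\sigma\le2^{-|\sigma|},\qquad
\overline{U_{\sigma0}}\cup\overline{U_{\sigma1}}\subseteq U_\sigma,\qquad
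U_{\sigma0}\times U_{\sigma1}\subseteq O.
\]
The infinite words determine a set $P\subseteq\U$ of cardinality $2^{\aleph_0}$ such that $\norm{Tw-Tw'}>\varepsilon$ for distinct $w,w'\in P$. A separable space contains $Tw$ for only countably many $w\in P$. Since $Tw\in Xw$, the map $w\mapsto\N w$ is countable-to-one on $P$. So its range has cardinality $2^{\aleph_0}$.
\end{proof}

\section{Examples}

\subsection{Single automorphisms}

A coaction of $G=\mathbb T$ is the same as an automorphism $\alpha$ of $A$. An element $x$ is square-integrable if and only if $\sum_{j\in\Zset}\alpha^j(x^*x)$ converges strictly, and $\hat a(z)=\sum_jz^{-j}\alpha^j(a)$. Already here, integrability does not imply the existence of a decomposition \cite{Meyer,BM}. So the measurability hypothesis in Corollary~\ref{cor:existence} cannot be dropped. The first example shows that it is strictly weaker than Exel's condition, and that the word ``essential'' is needed in (c) and (d) of Theorem~\ref{thm:main}. We let $\Nset=\{1,2,\dotsc\}$.

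\begin{exmp}
Let $A=\CONT_0(\Nset\times\Zset)$ with $\alpha(a)(n,k)=a(n,k+1)$. Then $y\in A$ is square-integrable if and only if $\sup_n\norm{y(n,\cdot)}_2$ is finite, and this supremum is $\norm{\Lambda(y)}$. Let $x(n,k)=n^{-1/2}$ for $1\le k\le n$ and $x(n,k)=0$ otherwise. For $a\defeq x^2$ we get
\[
\hat a(z)(n,k)=z^kd_n(z),\qquad d_n(z)\defeq\frac1n\sum_{l=1}^nz^{-l}.
\]
Here $d_n(1)=1$, and $\lim_nd_n(z)=0$ for $z\ne1$. So for $z\neq1$, $\hat a(gz)\hat a(z)^*$ lies in the separable space of functions $g^kc_n$ with $(c_n)\in c_0(\Nset)$. Hence $\{a\}$ is relatively measurable. But $\norm{\hat a(z)\hat a(z)^*-\hat a(1)\hat a(1)^*}=1$ for all $z\ne1$, so Exel's condition fails.

Let $\N_0\defeq c_0(\Nset,\ell^2\Zset)$ and $\N\defeq\N_0+\mathbb Cx$. This space is dense and separable. It is complete because $\N_0$ is complete and contains $Ax$ and $\alpha(x)-x$. For $y_1,y_2,y_3\in\N$, the product $y_1\cdot\widehat{y_2^*y_3}(z)$ lies in $\N_0$ if one of the $y_j$ does. Moreover, $x\hat a(z)\in\N_0$ for $z\ne1$, and $x\hat a(1)=x$. So $\N$ is spectrally invariant, and $\W_\N$ is relatively measurable by the argument for (d)$\Rightarrow$(c). Yet $\N$ does not come from a decomposition, since $\hat a$ cannot be a continuous section of a Fell bundle.
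\end{exmp}

\begin{exmp}
\label{exa:nonproper}
We construct an automorphism with a unique decomposition that does not act properly on the primitive ideal space. Let $A\subseteq\ell^\infty(\Nset\times\Zset,\mathbb M_2)$ be the closed span of $J\defeq\CONT_0(\Nset\times\Zset,\mathbb M_2)$ and the mutually orthogonal projections
\[
p_j\defeq1_{\{k=j\}}\,e_{11},\qquad q_j\defeq1_{\{k=j+n\}}\,e_{22},\qquad j\in\Zset.
\]
This is a $C^*$-algebra, invariant under $\alpha(a)(n,k)=a(n,k+1)$. The $p_j$, the $q_j$ and the functions supported in one point are square-integrable, so $A$ is integrable.

Since $J$ is an essential ideal, an invariant multiplier of $A$ is a bounded function $m(n,k)=m_n$. For every $a\in A$, the sequences $a(n,0)$ and $a(n,n)$ converge. Their limits are $\chi_1(a)e_{11}$ and $\chi_2(a)e_{22}$ for two characters $\chi_1,\chi_2$ of $A$. Taking $a=mp_0$ and $a=mq_0$ shows that $(m_n)$ converges. So $\Mult_e(A)$ is itself separable, and there is exactly one decomposition by Theorem~\ref{thm:count}.

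Let $P_{n,k}$ be the kernel of evaluation at $(n,k)$. Then $P_{n,0}\to\ker\chi_1$ and $P_{n,n}\to\ker\chi_2$ in the primitive ideal space, while $\alpha^n(P_{n,n})=P_{n,0}$. Hence the action of $\Zset$ on this space is not proper.
\end{exmp}

\subsection{Crossed products}

Let a second countable group $G$ act on a separable $C^*$-algebra $B$, and give $A\defeq B\rtimes_\red G$ the dual coaction. The semidirect product bundle is a decomposition with unit fiber $B$, and $\Mult(B)\subseteq\Mult_e(A)$.

\begin{prop}
If $\Mult_e(A)=\Mult(B)$, then the semidirect product bundle is the only decomposition of $A$. Otherwise there are at least $2^{\aleph_0}$.
\end{prop}

\begin{proof}
If $\Mult_e(A)=\Mult(B)$, apply Theorem~\ref{thm:count}(i) with $C=B$. Conversely, an ideal $C$ as in that theorem is the unit fiber of the only decomposition, so $C=B$. Then $\Mult_e(A)$ lies in the idealizer of $B$ in $\Mult(A)$, which is $\Mult(B)$. Thus Theorem~\ref{thm:count}(ii) applies whenever $\Mult_e(A)\ne\Mult(B)$.
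\end{proof}

For instance, take $A=\CONT_0(G)\rtimes_\red G=\mathbb K(L^2G)$. By Kaplansky's Density Theorem, $\Mult_e(A)$ contains $L^\infty(G)$, which is larger than $\CONT_b(G)$ unless $G$ is discrete. So $\mathbb K(L^2G)$ has at least continuum many decompositions for every non-discrete second countable group. For Abelian groups, these are described by line bundles in \cite{BM}.

\end{document}
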